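\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{{\rr}^n}}
\def\loc{{\mathrm{loc}}}
\def\ez{\epsilon}
\def\gz{\gamma}
\def\lz{\lambda}
\DeclareMathOperator*{\esup}{ess\,sup}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of absolute minimizers]{Everywhere differentiability without strong convexity, and $C^{1,\beta}$-regularity, of absolute minimizers for Hamiltonians $H(p)$ with $n\ge3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge3$, and let $H\in C^0(\rn)$ be convex, coercive and not constant on any line segment. We prove that all absolute minimizers for $H$ are differentiable everywhere, under a condition weaker than local strong concavity and with no strong convexity. This covers the $l_\alpha$-norms for all $3/2<\alpha<\infty$. If $H$ is locally strongly convex and of class $C^2$, we obtain interior $C^{1,\beta}$-regularity and the Liouville theorem.
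\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge3$. Throughout, a Hamiltonian is a convex and coercive function $H\in C^0(\rn)$. Following Aronsson \cite{a}, a function $u\in W^{1,\infty}_\loc(\Omega)$ is an absolute minimizer for $H$ in a domain $\Omega\subset\rn$, written $u\in AM_H(\Omega)$, if
$$\esup_V H(Du)\le\esup_V H(Dv)$$
for all $V\Subset\Omega$ and all $v\in W^{1,\infty}_\loc(V)\cap C^0(\overline V)$ with $v=u$ on $\partial V$. For $H(p)=\frac12|p|^2$ these are the $\infty$-harmonic functions \cite{j}. For existence and uniqueness in general, see \cite{bjw,acjs}.

The regularity theory starts from the linear approximation property, which says that every blow-up of $u$ is linear. It is due to Crandall--Evans \cite{ce} for $\frac12|p|^2$ and to Wang--Yu \cite{wy} for strongly convex $H\in C^2(\rn)$. Fa--Wang--Zhou \cite{fwz} showed that it holds for all absolute minimizers if and only if
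\begin{enumerate}
\item[(A)] $H$ is not constant on any line segment.
\end{enumerate}
Under (A), $H$ has a unique minimum point $p_0$. We denote by $\mathscr Du(x)$ the set of slopes of the blow-ups of $u$ at $x$.

In the plane, Savin \cite{s} and Evans--Savin \cite{esa} proved that $\infty$-harmonic functions are $C^1$ and $C^{1,\beta}$, and the preprint of Xu \cite{x} gives the exponent $1/3$. Planar $C^1$-regularity holds for every $H$ satisfying (A), by \cite{fwz}.

When $n\ge3$, Evans--Smart \cite{es1,es2} proved that $\infty$-harmonic functions are differentiable everywhere; see \cite{swz} for quadratic Hamiltonians depending on $x$. Fa--Miao--Zhou \cite{fmz} obtained everywhere differentiability when $H$ is locally strongly convex and concave, that is, when on each ball both $H-\frac\lz2|p|^2$ and $\frac\Lambda2|p|^2-H$ are convex for some $0<\lz\le\Lambda$. They asked whether (A) suffices, and singled out the $l_\alpha$-norms with $1<\alpha<2$. Recently, a preprint of OpenAI \cite{o} established interior $C^{1,\beta}$-estimates for $\infty$-harmonic functions in all dimensions. Its argument uses the quadratic structure of $H$. We know of no earlier $C^1$-regularity theorem for non-quadratic Hamiltonians when $n\ge 3$.

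Our first result removes strong convexity from the theorem of \cite{fmz} and weakens strong concavity. We say that $H$ satisfies (B) at $q\in\rn$ if
\begin{enumerate}
\item[(B)] on some ball centered at $q$, $H$ is $C^1$ and there is a convex $C^1$ function $\Theta$ with
$$|DH(p)-DH(p')|^2\le\langle D\Theta(p)-D\Theta(p'),p-p'\rangle .$$
\end{enumerate}
A locally strongly concave Hamiltonian is $C^{1,1}_\loc$, and so satisfies (B) with $\Theta=C|p|^2$. Condition (B) also allows $D^2H$ to be unbounded.

\begin{thm}\label{T1}
Suppose that $H$ satisfies {\rm(A)} and $u\in AM_H(\Omega)$. If {\rm(B)} holds at some vector of $\mathscr Du(x)$, then $u$ is differentiable at $x$.

Consequently, $u$ is differentiable everywhere in $\Omega$ if {\rm(B)} holds at every point or, more generally, if in each level set of $H$ the points where {\rm(B)} fails form a totally disconnected set.
\end{thm}

Our second result passes from differentiability to H\"older continuity of the gradient. For a constant $\ez_n>0$ to be fixed, we say that $H$ satisfies (C) at $e\in\rn$ if
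\begin{enumerate}
\item[(C)] $H$ is $C^{1,1}$ on a ball centered at $e$, $DH(e)\ne0$, and there is a positive definite quadratic form $a$ on $DH(e)^\perp$ such that
$$a\le D^2H(p)|_{DH(e)^\perp}\le(1+\ez_n)a\quad\text{for a.e. $p$ in this ball}.$$
\end{enumerate}
This holds if $H$ is $C^2$ near $e\neq p_0$ and its level set through $e$ has positive Gauss curvature at $e$. It also holds at each $e\ne p_0$ in the setting of \cite{fmz}, provided that $\Lambda\le(1+\ez_n)\lz$ near $e$.

\begin{thm}\label{T2}
There are $\ez_n,\beta\in(0,1)$, depending only on $n$, with the following property. Suppose that $H$ satisfies {\rm(A)} and $u\in AM_H(\Omega)$.
\begin{enumerate}
\item[(i)] If {\rm(C)} holds at some vector of $\mathscr Du(x)$, then $u$ is $C^{1,\beta}$ near $x$.
\item[(ii)] If {\rm(C)} holds at every $e\ne p_0$, then $u\in C^1(\Omega)$.
\item[(iii)] Suppose that $H\in C^2(\rn)$ is locally strongly convex, or that $H$ is a norm whose unit sphere is $C^2$ with positive Gauss curvature. Then $u\in C^{1,\beta'}_\loc(\Omega)$ for some $\beta'=\beta'(n,H)>0$.
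\end{enumerate}
\end{thm}

\begin{thm}\label{T3}
Suppose that $H$ satisfies {\rm(A)}, and that $u\in AM_H(\rn)$ has linear growth.
\begin{enumerate}
\item[(i)] If $H$ is as in the second part of Theorem \ref{T1}, then $u(Rx)/R$ converges locally uniformly to a linear function as $R\to\infty$.
\item[(ii)] If {\rm(C)} holds at every $e\ne p_0$, then $u$ is affine.
\end{enumerate}
\end{thm}

\begin{cor}\label{C1}
{\rm(i)} Let $H\in C^{1,1}_\loc(\rn)$. All absolute minimizers for $H$ are differentiable everywhere if and only if {\rm(A)} holds.

{\rm(ii)} Absolute minimizers for the $l_\alpha$-norm are differentiable everywhere if $3/2<\alpha<\infty$. For every $1<\alpha<\infty$, they are $C^{1,\beta}$ near each point that has a blow-up slope with no zero coordinate.
\end{cor}

The theorem of \cite{fmz} does not cover any $l_\alpha$-norm with $\alpha\ne2$, although $\alpha>2$ is listed there as an example. Indeed, on the coordinate hyperplanes a principal curvature of the unit sphere vanishes if $\alpha>2$ and is infinite if $\alpha<2$.

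\begin{rem}\rm
The statement one would most like is that (A) alone implies $C^1$-regularity in every dimension. We neither prove nor disprove it. In particular, we do not obtain everywhere differentiability for $l_\alpha$ with $1<\alpha\le3/2$, nor $C^1$-regularity for strongly convex and concave $H$ whose Hessian has large jumps. The exponent $\beta$ is not explicit.
\end{rem}

The proofs rest on the following ingredients.
\begin{enumerate}
\item[(a)] A flatness estimate (Theorem \ref{flat}), proved in Section 3 by doubling the variables. As in \cite{es1}, the gain comes from the square of $u-e\cdot x$. The new point is to penalize $x-y$ by the Legendre transform of a function built from $\Theta$. Its Hessian absorbs the term $(D^2H)^2$, and no lower bound for $D^2H$ is needed.
\item[(b)] A local regularity theorem (Theorem \ref{local}) for the limit equation of Evans--Savin \cite{esa}, proved in Section 4. We deduce it from the Liouville theorem of \cite{o}, after removing the hypothesis at small scales from that theorem.
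\item[(c)] An $\ez$-regularity theorem (Theorem \ref{eps}), proved in Section 5 by compactness and the anisotropic scaling of \cite{esa}.
\end{enumerate}
Theorems \ref{T2} and \ref{T3}(ii), and the last assertion of Corollary \ref{C1}, depend on the preprint \cite{o}. The other results do not.

\section{Proofs of Theorems \ref{T1}--\ref{T3}}

Write $B_r=B(0,r)$ and $X[\xi]=\langle X\xi,\xi\rangle$. For $k\ge\min H$, let
$$C^H_k(x)=\max\{p\cdot x:H(p)\le k\}.$$
The class $AM_H$ is unchanged if $H$ is composed with a strictly increasing continuous function. Subtracting a linear function from $u$, or changing variables linearly, corresponds to an affine change of the variable $p$. We use these facts freely.

In the next lemma, existence is from \cite{bjw}. The rest of (i)--(iii) is from \cite{acjs}; see also \cite[Section 2]{fwz}. Part (iv) is from \cite[Theorems 1.1 and 5.1]{fwz}; see also \cite[Lemmas 2.1 and 2.5]{fmz}.

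\begin{lem}\label{known}
Suppose that $H$ satisfies {\rm(A)}.
\begin{enumerate}
\item[(i)] A continuous function $u$ belongs to $AM_H(\Omega)$ if and only if it satisfies comparison with cones. This means that, for all $V\Subset\Omega$, $x_0\notin V$ and $k\ge\min H$, the maximum of $u-C_k^H(\cdot-x_0)$ and the minimum of $u+C_k^H(x_0-\cdot)$ over $\overline V$ are attained on $\partial V$.
\item[(ii)] For Lipschitz data on the boundary of a ball, there is a unique absolute minimizer which is continuous up to the boundary and takes these data.
\item[(iii)] Suppose that $H$ is superlinear with $H(0)=\min H=0$, and let $L$ be its Legendre transform. If $u\in AM_H(\Omega)$ is bounded, then
$$T^tu(x)=\sup_{y\in\Omega}\Big\{u(y)-tL\Big(\frac{y-x}t\Big)\Big\},\qquad T^0u=u,$$
is convex in $t$ on an interval $[0,\delta)$, where $\delta>0$ is locally uniform in $x$.
\item[(iv)] Let $u\in AM_H(\Omega)$ and $x\in\Omega$. Every sequence $r_j\to0$ has a subsequence along which $(u(x+r_jy)-u(x))/r_j\to e\cdot y$ locally uniformly, where
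$$H(e)=\lim_{r\to0}\esup_{B(x,r)}H(Du).$$
If $\Omega=\rn$ and $u$ has linear growth, then $Du$ is bounded, and the same holds for $r_j\to\infty$ with $H(e)=\esup_{\rn}H(Du)$.
\end{enumerate}
\end{lem}

Let $\mathscr Du(\infty)$ be the set of slopes obtained as $r_j\to\infty$. The sets $\mathscr Du(x)$ and $\mathscr Du(\infty)$ are connected, since each is the limit set of a continuous, relatively compact curve of rescalings. The function $u$ is differentiable at $x$ exactly when $\mathscr Du(x)$ is a singleton.

We also need the following standard consequences.

\begin{lem}\label{cons}
Suppose that $H$ and $H_j$ satisfy {\rm(A)}.
\begin{enumerate}
\item[(i)] Let $u\in AM_H(\Omega)$ and $\phi\in C^2$. If $u-\phi$ has a local maximum at $x$ and $H$ is differentiable at $D\phi(x)$, then $D^2\phi(x)[DH(D\phi(x))]\ge0$. The opposite inequality holds at local minima.
\item[(ii)] Suppose that $H\le k$ on $B(e,\eta)$, that $u\in AM_H(B_{7/8})$, and that $|u-e\cdot x|\le\eta/16$. Then $H(Du)\le k$ a.e. in $B_{3/4}$.
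\item[(iii)] If $u_j\in AM_{H_j}(\Omega)$, and $H_j\to H$ and $u_j\to u$ locally uniformly, then $u\in AM_H(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) There is nothing to prove if $D\phi(x)=p_0$. Passing to $(H(\cdot+p_0)-H(p_0))^2$ and shrinking $\Omega$, we may assume that Lemma \ref{known}(iii) applies and that $u$ is Lipschitz. Put $p=D\phi(x)$, $X=D^2\phi(x)$, $\nu=DH(p)$ and $y=x-t\nu$. For small $t$,
$$2u(x)-2tL(\nu)\le2T^tu(y)\le u(y)+T^{2t}u(y)=u(y)+u(y+2t\omega_t)-2tL(\omega_t),$$
with $\omega_t$ bounded. Taylor's formula for $\phi$ gives
$$2t\big\{p\cdot\nu-L(\nu)-p\cdot\omega_t+L(\omega_t)\big\}\le\tfrac12t^2\big(X[\nu]+X[2\omega_t-\nu]\big)+o(t^2).$$
The vector $\nu$ is the only maximizer of $p\cdot\omega-L(\omega)$. Hence the left side is nonnegative, $\omega_t\to\nu$, and $X[\nu]\ge0$. For minima, consider $-u$ and $H(-p)$.

(ii) Let $x\in B_{3/4}$. Since $C_k^H(z)\ge e\cdot z+\eta|z|$, we have $u\le u(x)+C_k^H(\cdot-x)$ on $\partial B(x,1/8)$. By comparison with cones this holds in $B(x,1/8)$, and the claim follows.

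(iii) For $k>\min H$ we have $C_k^{H_j}\to C_k^H$ locally uniformly, so comparison with these cones passes to the limit. Then let $k\downarrow\min H$.
\end{proof}

The next two theorems are proved in Sections 3 and 5, respectively.

\begin{thm}\label{flat}
Suppose that $H$ satisfies {\rm(A)}, that $e\ne q$ and $H(e)=H(q)$, and that {\rm(B)} holds at $q$. Then there are $\tau>0$ and a closed convex set $K$ with $q\notin K$ such that
$$u\in AM_H(B_1),\quad|u-e\cdot x|\le\tau\ \text{ in }B_1\qquad\Longrightarrow\qquad Du\in K\ \text{ a.e. in }B_{1/4}.$$
\end{thm}

\begin{thm}\label{eps}
There are $\ez_n,\beta\in(0,1)$, depending only on $n$, with the following property. Suppose that $H$ satisfies {\rm(A)} and that {\rm(C)} holds at $e$. For each $\eta>0$ there are $\tau,C>0$ such that, if $u\in AM_H(B_1)$ and $|u-e\cdot x|\le\tau$ in $B_1$, then
$$|Du-e|\le\eta\ \text{ in }B_{1/2},\qquad[Du]_{C^{0,\beta}(B_{1/2})}\le C.$$
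The constants $\tau,C$ depend only on $n$, $\eta$, the radius of the ball in {\rm(C)}, a bound for $DH$ and $D^2H$ on that ball, and lower bounds for $|DH(e)|$ and $a$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T1}]
Suppose that (B) holds at $q\in\mathscr Du(x)$ and that $\mathscr Du(x)$ contains some $e\ne q$. Then $H(e)=H(q)$, and some rescaling of $u$ at $x$ is $\tau$-close to $e\cdot y$ in $B_1$. By Theorem \ref{flat}, $Du\in K$ a.e. near $x$. As $K$ is closed and convex, every blow-up slope at $x$ lies in $K$. This contradicts $q\notin K$.

Thus, at a point of non-differentiability, $\mathscr Du(x)$ is a connected subset of a level set, has more than one element, and consists of points where (B) fails. This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from Lemma \ref{known}(iv) and Theorem \ref{eps}.

For (ii), it remains to consider points $x$ with $p_0\in\mathscr Du(x)$. At such a point $\esup_{B(x,r)}H(Du)\to\min H$, so $\esup_{B(x,r)}|Du-p_0|\to0$. Hence $Du(x)=p_0$ and $Du$ is continuous at $x$.

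For (iii), square $H$ if it is a norm, and normalize so that $p_0=0$ and $H(0)=0$. Let $\mathcal H$ consist of the functions $\mu^{-2}H(\mu\,\cdot)$ with $0<\mu\le1$, together with their limit as $\mu\to0$. This family is compact in $C^0_\loc(\rn)\cap C^2_\loc(\rn\setminus\{0\})$. Its members satisfy (A), and they satisfy (C) away from $0$.

We claim that there is $\rho\in(0,1/2)$ such that, whenever $\widetilde H\in\mathcal H$, $w\in AM_{\widetilde H}(B_1)$ and $|Dw|\le1$,
\begin{equation}\label{alt}
\text{either}\quad|Dw|\le\tfrac12\ \text{ in }B_\rho\qquad\text{or}\qquad[Dw]_{C^{0,\beta}(B_\rho)}\le1/\rho.
\end{equation}
Otherwise, take counterexamples $(H_j,w_j)$ with $\rho_j\to0$ and $w_j(0)=0$. A subsequence converges to a pair $(\widetilde H,w)$, and $w\in AM_{\widetilde H}(B_1)$ by Lemma \ref{cons}(iii). Choose $e\in\mathscr Dw(0)$. For a suitable fixed $r$ and all large $j$, the function $w_j(ry)/r$ is as close to $e\cdot y$ as we wish. If $e=0$, Lemma \ref{cons}(ii) gives the first alternative for large $j$. If $e\ne0$, Theorem \ref{eps} gives the second. This proves the claim.

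In view of (i), we need only treat points $x_0$ with $Du(x_0)=0$. By (ii), $|Du|\le1$ on some ball $B(x_0,2R)$. For $x\in B(x_0,R)$, apply \eqref{alt} to
$$w(y)=\frac{2^iu(x+\rho^iRy)}{\rho^iR},\qquad i=0,1,2,\dots,$$
until the second alternative occurs, if it ever does. This shows that the oscillation of $Du$ on $B(x,s)$ is at most $C(s/R)^{\beta'}$ for $s\le R$, where $\beta'=\min\{\beta,\log2/\log(1/\rho)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) If $\mathscr Du(\infty)$ is not a singleton, it contains vectors $e\ne q$ with (B) valid at $q$. Apply Theorem \ref{flat} along a sequence of scales that produces $e$. We get $Du\in K$ a.e. in $\rn$, so $q\in K$, a contradiction.

(ii) Let $e\in\mathscr Du(\infty)$. If $e=p_0$, then $Du=p_0$ a.e. by Lemma \ref{known}(iv). Otherwise Theorem \ref{eps}, applied along a sequence of scales that produces $e$, gives $|Du-e|\le\eta$ in $\rn$ for every $\eta>0$.
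\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
In (i), sufficiency is Theorem \ref{T1} and necessity is from \cite{fwz}. For (ii), we may take $H(p)=\sum_ih(p_i)$ with $h(t)=|t|^\alpha$. If $\alpha>3/2$, then $h''\in L^2_\loc(\rr)$. Choose $\theta$ with $\theta''=(h'')^2$. By the Cauchy--Schwarz inequality,
$$|h'(t)-h'(s)|^2\le(\theta'(t)-\theta'(s))(t-s),$$
so (B) holds everywhere with $\Theta(p)=\sum_i\theta(p_i)$. For every $\alpha>1$, condition (C) holds off the coordinate hyperplanes.
\end{proof}

\section{Proof of Theorem \ref{flat}}

After subtracting $e\cdot x$ from $u$ and a constant from $H$, we may assume that $e=0$ and $H(0)=H(q)=0$. The proof has four steps.

\medskip
\noindent{\it Step 1. Choice of $K$ and $\tau$.}
Let $\xi=DH(q)$. We have
\begin{equation}\label{expose}
\xi\cdot(p-q)<0\quad\text{whenever }H(p)\le0\text{ and }p\ne q.
\end{equation}
Indeed, $\xi\cdot(p-q)\le H(p)\le0$, and $\xi\cdot(p-q)=0$ would force $H=0$ on the segment $[p,q]$. In particular $\xi\cdot q>0$.

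Choose $\rho,\kappa,M>0$ so that (B) holds on $B(q,4\rho)$ and
\begin{equation}\label{kappa}
p\cdot DH(p)\ge3\kappa,\qquad|p|+|DH(p)|\le M-1\qquad\text{on }B(q,4\rho).
\end{equation}
Assume that $\Theta(q)=0$. Replace $\Theta$ by the supremum of its tangent planes at points of $\overline{B(q,3\rho)}$. It is then convex on $\rn$ and unchanged on that ball. Put
$$\mu=\min\Big\{\frac{\rho^2}3,\frac{\kappa^2}{8M^2}\Big\},\qquad m=16\mu,\qquad\Phi(p)=N\xi\cdot(p-q)+2\Theta(p)+|p-q|^2.$$
By \eqref{expose} and compactness, we can fix $N$ large and then $\delta>0$ small so that, with $\Sigma=\{H\le\delta\}$,
\begin{equation}\label{Phi}
\Phi<\mu\ \text{ on }\Sigma,\qquad\Phi<-2\mu\ \text{ on }\Sigma\setminus B(q,\rho).
\end{equation}
Let $K=\{\Phi\le-\mu\}$. This set is closed and convex, and $q\notin K$ because $\Phi(q)=0$.

Finally choose $\eta>0$ with $H\le\delta/2$ on $B_\eta$, and then $\tau>0$ with
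\begin{equation}\label{tau}
2\tau\le\frac\eta{16},\qquad\frac{\mu\kappa^2}{4\tau^2}>2m^2+2mM^2.
\end{equation}

\medskip
\noindent{\it Step 2. Smoothing the Hamiltonian.}
Let $u\in AM_H(B_1)$ with $|u|\le\tau$. With a standard even mollifier $\eta_\gz$, put $H^\gz=H*\eta_\gz+\gz|p|^2$ and $\Theta^\gz=\Theta*\eta_\gz$. Define $\Phi^\gz$ like $\Phi$, with $\Theta^\gz$ in place of $\Theta$. Then $H^\gz\ge H$ satisfies (A), $\Phi^\gz\ge\Phi$ and $D^2\Phi^\gz\ge2I$.

By Jensen's inequality, the inequality in (B) is preserved by mollification. Letting $p'\to p$ in it gives $(D^2(H*\eta_\gz))^2\le D^2\Theta^\gz$. So, for small $\gz$,
\begin{equation}\label{hess}
(D^2H^\gz)^2\le D^2\Phi^\gz,\qquad p\cdot DH^\gz(p)\ge2\kappa,\qquad|DH^\gz|<M\qquad\text{on }\overline{B(q,2\rho)},
\end{equation}
and \eqref{Phi} holds for $\Phi^\gz$.

Let $u^\gz\in AM_{H^\gz}(B_{7/8})$ agree with $u$ on $\partial B_{7/8}$. Comparison with cones, centered first at boundary points and then at interior points, shows that the $u^\gz$ are uniformly Lipschitz. By Lemma \ref{cons}(iii) and uniqueness, $u^\gz\to u$ uniformly.

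Fix a small $\gz$ and write $w=u^\gz$. Then $|w|\le2\tau$, and Lemma \ref{cons}(ii) gives $Dw\in\Sigma$ a.e. in $B_{3/4}$. We shall prove that
\begin{equation}\label{goal}
\Phi^\gz(Dw)\le-\mu\quad\text{a.e. in }B_{1/4}.
\end{equation}
Then $Du^\gz\in K$ a.e. in $B_{1/4}$. Since $K$ is closed and convex, the theorem follows on letting $\gz\to0$.

\medskip
\noindent{\it Step 3. Doubling the variables.}
Suppose that $w$ is differentiable at some $x_0\in B_{1/4}$ and $\Phi^\gz(Dw(x_0))>-\mu$. Let $\phi$ be the Legendre transform of $\Phi^\gz$, which is smooth. Let $G(s)=\mu s^2/(4\tau^2)$, so that
$$0\le G(w)\le\mu,\qquad|G'(w)|\le\frac\mu\tau,\qquad G''=\frac\mu{2\tau^2}.$$
For small $r>0$, let $(x,y)$ maximize
$$\Psi(x,y)=w(x)-w(y)+rG(w(y))-r\phi\Big(\frac{x-y}r\Big)-rm|x-x_0|^2$$
over $\overline B_{3/4}\times\overline B_{3/4}$. Testing with the pair $\big(x_0,\,x_0-rD\Phi^\gz(Dw(x_0))\big)$ shows that $\max\Psi>-r\mu$ when $r$ is small.

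Put $\zeta=(x-y)/r$ and $p=D\phi(\zeta)$, so that $\zeta=D\Phi^\gz(p)$. There is $\bar p\in\Sigma$ with $w(x)-w(y)\le r\bar p\cdot\zeta$. Moreover,
$$\bar p\cdot\zeta-\phi(\zeta)=\Phi^\gz(p)+D\Phi^\gz(p)\cdot(\bar p-p)\le\Phi^\gz(\bar p)-|p-\bar p|^2.$$
Therefore
$$|p-\bar p|^2+m|x-x_0|^2<\Phi^\gz(\bar p)+2\mu<3\mu.$$
By \eqref{Phi}, $\bar p\in B(q,\rho)$, and so $p\in B(q,2\rho)$. Also $|x-x_0|<\sqrt3/4$ and $|x-y|=O(r)$. Thus $(x,y)$ is an interior maximum for small $r$.

\medskip
\noindent{\it Step 4. The contradiction.}
Let $\widetilde w=w-rG(w)$, which for small $r$ is a smooth increasing function of $w$. Put
$$p_x=p+2rm(x-x_0),\qquad p_y=\frac p{1-rG'(w(y))},\qquad a=DH^\gz(p_x),\qquad b=DH^\gz(p_y).$$
By the theorem on sums \cite[Theorem 3.2]{cil}, for every $\ez>0$ there are $(p_x,X)\in\overline J^{2,+}w(x)$ and $(p,Y)\in\overline J^{2,-}\widetilde w(y)$ with
$$X[a]-Y[b]\le\frac1rD^2\phi(\zeta)[a-b]+2rm|a|^2+\ez.$$
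Lemma \ref{cons}(i) gives $X[a]\ge0$. By the chain rule,
$$Y=(1-rG'(w(y)))Y'-rG''\,p_y\otimes p_y\qquad\text{with }(p_y,Y')\in\overline J^{2,-}w(y),$$
and $Y'[b]\le0$ by the same lemma. Letting $\ez\to0$, we obtain
\begin{equation}\label{key}
G''\,(p_y\cdot b)^2\le\frac1{r^2}D^2\phi(\zeta)[a-b]+2m|a|^2.
\end{equation}

As $r\to0$ with $\gz$ fixed,
$$a-b=rD^2H^\gz(p)\sigma+O(r^2),\qquad\sigma=2m(x-x_0)-G'(w(y))p,$$
and $|\sigma|\le m+\mu M/\tau$. Since $D^2\phi(\zeta)=(D^2\Phi^\gz(p))^{-1}$, the first inequality in \eqref{hess} is equivalent to
$$D^2H^\gz(p)\,D^2\phi(\zeta)\,D^2H^\gz(p)\le I.$$
Letting $r\to0$ in \eqref{key} and using \eqref{hess}, we get
$$\frac{\mu\kappa^2}{2\tau^2}\le2m^2+\frac{2\mu^2M^2}{\tau^2}+2mM^2\le2m^2+\frac{\mu\kappa^2}{4\tau^2}+2mM^2.$$
This contradicts \eqref{tau} and proves \eqref{goal}. \qed

\section{A local version of OpenAI's Liouville theorem}

Write $z=(x,t)\in\rr^{n-1}\times\rr$ and $H_\infty(p,s)=s+\frac12|p|^2$. In this section, a \emph{solution} is a continuous viscosity solution of the Evans--Savin equation
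\begin{equation}\label{model}
\mathscr A(v):=D^2v[(D_xv,1)]=0.
\end{equation}
Solutions are preserved by translations, and $v$ may be replaced by any of
\begin{equation}\label{sym}
-v(x,-t),\qquad c^{-1}v(\sqrt{bc}\,x,bt),\qquad(v-\ell)(x+tD_x\ell,t),
\end{equation}
where $b,c>0$ and $\ell$ is affine. A direct calculation gives
\begin{equation}\label{bar}
\mathscr A\Big(a(t)+\frac{|x-y|^2}{2(t-s)}\Big)=a''(t)\qquad\text{for }t\ne s.
\end{equation}

Let $Q_R(z,p)=z+\{(x,t):|t|\le R,\ |x-pt|\le R\}$ and $Q_R=Q_R(0,0)$. An affine function $\ell$, with \emph{slope} $p=D_x\ell$, is a \emph{fit} for $v$ at $(z,R)$ if $v$ is defined on $Q_R(z,p)$ and $|v-\ell|\le R$ there. To \emph{normalize} $v$ at $(z,R)$ is to replace it by
$$R^{-1}(v-\ell)\big(z+R(x+pt,t)\big).$$
This operation carries solutions to solutions and fits to fits. Afterwards, $0$ is a fit at $(0,1)$.

The following is the Liouville Theorem of \cite[Section 3]{o}, with the constant $C_0$ there equal to $2$.

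\begin{thm}[\cite{o}]\label{oai}
An entire solution which has a fit at $(z,R)$ for every $z\in\rn$ and every $R>0$ is affine.
\end{thm}

Our limits come with no fits at small scales. We therefore need the following local statement.

\begin{thm}\label{local}
Let $v$ be a solution near $0$. There are $r_j\to0$ and affine functions $\ell_j$, with slopes $p_j$, such that $r_j|p_j|\to0$ and $|v-\ell_j|=o(r_j)$ uniformly on $Q_{r_j}(0,p_j)$.
\end{thm}

We begin with compactness.

\begin{lem}\label{comp}
Let $v_j$ be locally uniformly bounded on an open set $U$. Suppose that either each $v_j$ is a solution, or $v_j\in AM_{H_j}(U)$, where $H_j$ satisfies {\rm(A)} and $\|H_j-H_\infty\|_{C^1(B_j)}\to0$. Then a subsequence converges locally uniformly to a solution.
\end{lem}

\begin{proof}
Fix a point of $U$, say $0$, and $\rho>0$ with $Q_{3\rho}\subset U$. We first show that there is $K$ such that, if $z_j\to0$ and $z_j'\to(x,-t)$ with $|x|<\rho$ and $0<t<\rho$, then
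\begin{equation}\label{oneside}
\limsup_{j\to\infty}\,[v_j(z_j)-v_j(z_j')]\le Kt+\frac{|x|^2}{2t}.
\end{equation}

For solutions, write $z_j'=(y,s)$. On the set $\{|x-y|\le\rho,\ 0<t-s\le\rho\}$, compare $v_j$ with
$$v_j(z_j')+K(t-s)+\frac{|x-y|^2}{2(t-s)}-\ez(t-s)^2.$$
For large $K$ this function dominates $v_j$ at the boundary, and by \eqref{bar} it is a strict supersolution. Letting $\ez\to0$ gives \eqref{oneside}.

For absolute minimizers, fix $K\geq 1$. For large $j$, the set $\{H_j\le K\}$ contains $B_{\sqrt K/2}$. If $K$ is large, comparison with cones therefore gives $v_j\le v_j(z_j')+C_K^{H_j}(\cdot-z_j')$ on $z_j'+Q_\rho$. The convex sets $\{H_j\le K\}$ converge locally to the paraboloid $\{H_\infty\le K\}$. For $t>0$, the linear function $p\cdot x+st$ has a unique maximizer on this paraboloid, and the maximum is $Kt+|x|^2/(2t)$. By convexity, $C_K^{H_j}(x,t)$ converges to this value locally uniformly in $\{t>0\}$. Again \eqref{oneside} follows.

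Now suppose that, along a subsequence, $v_j(z_j)\to a$ and $v_j(\tilde z_j)\to\tilde a<a$, where $z_j,\tilde z_j\to0$. Let $\underline v$ be the lower relaxed limit of this subsequence. By Lemma \ref{cons}(i) and stability \cite[Section 6]{cil}, it is a supersolution of \eqref{model}. Subtracting a constant, we may assume that $\underline v(0)=0<a$.

On $Z=\{|t|\le r,\ |x|^2\le ar\}$, consider
$$\phi=\frac a{100}\Big[\Big(2-\frac tr\Big)^2-2\Big]-\frac{|x|^2}{2(2r-t)}.$$
For small $r$ we have $\underline v>-a/100$ on $Z$, by lower semicontinuity. On the top and the side of $Z$, $\phi\le-a/100$. On the bottom, \eqref{oneside} gives $\underline v\ge a/2-Kr>\phi$. Since $\phi(0)>\underline v(0)$, the function $\underline v-\phi$ has an interior minimum. This is impossible, because $\mathscr A(\phi)>0$.

Hence the $v_j$ are locally equicontinuous. The lemma follows from the Arzel\`a--Ascoli theorem and stability.
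\end{proof}

\begin{lem}\label{fits}
\begin{enumerate}
\item[(i)] The slopes of fits at $(z,R)$ and $(z,2R)$ differ by at most $3$.
\item[(ii)] Let $v_j$ be solutions for which $0$ is a fit at $(0,1)$. Suppose that, for each $z$ and each $R\ge1$, $v_j$ has a fit at $(z,R)$ when $j$ is large. Then a subsequence converges locally uniformly to an entire solution $v$. For any $z$ and $R>0$, $v$ has a fit at $(z,R)$ if all but finitely many $v_j$ have one.
\item[(iii)] Suppose that $v$ has a fit at $(z,R)$ for all $z$ and all $R\ge1$, and that $0$ is a fit at $(0,1)$. Then every fit at $(z,1)$ has slope at most $C\log(2+|z|)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Compare the two fits on the horizontal disk of radius $R$ centered at $z$.

(ii) Let $\ell_i$ be a fit for $v_j$ at $(0,2^i)$, with $\ell_0=0$. By (i), its slope is at most $3i$, so its box contains $Q_{2^i/(3i+1)}$. Comparing consecutive fits on a common cylinder bounds the coefficients of $\ell_i$ in terms of $i$ alone. Hence the $v_j$ are locally uniformly bounded, and Lemma \ref{comp} applies.

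If $|v_j|\le M$ on $z+Q_R$, a fit at $(z,R)$ has slope at most $1+M/R$. Its box then contains a fixed neighborhood of $z$, so all its coefficients are bounded. Thus fits pass to the limit.

(iii) Choose $i\le C\log(2+|z|)$ with $(3i+1)|z|\le2^{i-1}$. The horizontal disk of radius $2^{i-1}$ centered at $z$ lies in the boxes of the fits at $(0,2^i)$ and $(z,2^i)$. Their slopes therefore differ by at most $4$. Now apply (i) at both centers.
\end{proof}

The next lemma removes the small scales from Theorem \ref{oai}. The three-point maximum in Step 2 is adapted from \cite[Section 2]{o}. The use of a strictly concave modulus goes back to Ishii--Lions \cite{il}.

\begin{lem}\label{liou}
An entire solution which has a fit at $(z,R)$ for every $z\in\rn$ and every $R\ge1$ is affine.
\end{lem}

\begin{proof}
Normalize the solution $v$ at $(0,1)$, and put
$$\omega(r)=\sup_{x,\,t,\,|h|=r}|v(x+h,t)+v(x-h,t)-2v(x,t)|.$$
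The fits give $\omega(r)\le4\max\{r,1\}$.

\medskip
\noindent{\it Step 1. Bounds at small and large scales.}
By Lemma \ref{fits}(ii), the normalizations of $v$ at $(z,1)$, for $z\in\rn$, are locally equicontinuous. Hence $\omega(r)\to0$ as $r\to0$. Combining this equicontinuity with Lemma \ref{fits}(iii), and subdividing long segments, we find a bounded function $\sigma$ with $\sigma(0+)=0$ such that
\begin{equation}\label{mod}
|v(x+h,t)-v(x,t)|\le C|h|\log(2+|(x,t)|+|h|)+\sigma(|h|).
\end{equation}

If $r_j\to\infty$ and $z_j$ is arbitrary, the normalizations of $v$ at $(z_j,r_j)$ converge along a subsequence to a solution with fits at all centers and all scales. That solution is affine by Theorem \ref{oai}. Hence $\omega(r)=o(r)$ as $r\to\infty$.

\medskip
\noindent{\it Step 2. We have $\omega\equiv0$.}
Suppose not. By the first symmetry in \eqref{sym}, we may assume that some horizontal second difference of $v$ is positive. Let $f(r)=\delta(r+1-e^{-r})$, and consider
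$$\Psi=v(x_1,t)+v(x_2,t)-2v(x_0,t)-f(r)-\frac{|h|^2}{\sqrt\ez}-\ez\langle z_0\rangle,$$
where
$$r=|x_1-x_2|,\qquad h=\frac{x_1+x_2}2-x_0,\qquad z_0=(x_0,t),\qquad\langle z\rangle=(1+|z|^2)^{1/2}.$$
Fix $\delta>0$ and $\theta>0$ so small that $\sup\Psi\ge2\theta$ for all small $\ez$. Below, $C$ is independent of $\ez$. We have
\begin{equation}\label{psi}
\Psi\le\omega(r/2)-f(r)+2|v(x_0+h,t)-v(x_0,t)|-\frac{|h|^2}{\sqrt\ez}-\ez\langle z_0\rangle.
\end{equation}
By Step 1, $\omega(r/2)-f(r)\le C-\delta r/2$. By \eqref{mod} and Young's inequality, for small $\ez$,
$$2|v(x_0+h,t)-v(x_0,t)|\le C+C|h|^2+C|h|\langle z_0\rangle^{1/4}\le C+\frac{|h|^2}{2\sqrt\ez}+\frac\ez2\langle z_0\rangle.$$
So $\Psi$ attains its maximum, and at each maximum point
\begin{equation}\label{bds}
r\le C,\qquad|h|^2\le C\sqrt\ez,\qquad\langle z_0\rangle\le C/\ez.
\end{equation}
By \eqref{mod}, the third term in \eqref{psi} then tends to $0$ with $\ez$. Hence $\omega(r/2)\ge\theta$, and in particular $r>0$.

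Now give the three points separate times $t_1,t_2,t_0$, with $z_0=(x_0,t_0)$, and subtract $N(t_1-t_0)^2+N(t_2-t_0)^2$. Maximize over a compact neighborhood of the set of maximum points of $\Psi$. For large $N$ we obtain an interior maximum at which $r>0$ and \eqref{bds} holds with a larger $C$.

Apply the theorem on sums \cite{cil} to $v$, $v$ and $-2v$. The horizontal gradients of the resulting jets of $v$ are
$$p_{1,2}=\pm f'(r)\frac{x_1-x_2}r+\frac h{\sqrt\ez},\qquad p_0=\frac h{\sqrt\ez}-\frac\ez2D_x\langle z_0\rangle.$$
Evaluate the matrix inequality on $\big((p_1,1),(p_2,1),(p_0,1)\big)$. By \eqref{model}, the penalty has nonnegative second derivative along the straight motion with this velocity.

Along this motion the time differences are constant, and $x_1-x_2$ moves radially with speed $2f'(r)$. Also $|\dot h|\le\ez/2$ and $|p_0|^2\le C/\sqrt\ez$. Hence
$$0\le4f''(r)f'(r)^2+\ez^{3/2}+\ez(1+|p_0|^2)\le-4\delta^3e^{-r}+C\sqrt\ez.$$
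Since $r\le C$, this is false for small $\ez$.

\medskip
\noindent{\it Step 3. Conclusion.}
By Step 2, $v=p(t)\cdot x+g(t)$ with $p$ and $g$ continuous. For each $(y,s)$, the function
$$\max_x\Big\{v(x,t)-\frac{|x-y|^2}{2(t-s)}\Big\}=p(t)\cdot y+g(t)+\frac{t-s}2|p(t)|^2$$
is convex in $t>s$. Otherwise it could be touched from above by some $a(t)$ with $a''<0$, contrary to \eqref{bar}. Letting $|y|\to\infty$ in each direction shows that $p$ is affine.

The fit at $(0,R)$, restricted to $t=\pm R$, gives $|p(R)-p(-R)|\le2$ for all $R\ge1$. So $p$ is constant and $g$ is convex. By the first symmetry in \eqref{sym}, $g$ is also concave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Under the hypotheses of Lemma \ref{fits}(ii), the limit is affine by Lemma \ref{liou}. Arguing by contradiction, we obtain a constant $A\ge1$ with the following property.
\begin{enumerate}
\item[$(*)$] If a solution has a fit at every $(z,R)\in Q_A\times[1,A]$, and $0$ is a fit at $(0,1)$, then it has a fit at $(0,R)$ for every $R\in[\frac12,1]$.
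\end{enumerate}

Use the second symmetry in \eqref{sym}, with $c$ a local bound for $|v|$ and with $b$ small. We obtain a solution $\tilde v$ with $|\tilde v|\le1$ on $Q_{9A+1}$. Put
$$N_0=8A+1,\qquad N_{j+1}=N_j-A2^{-j}(1+3j),$$
so that $N_j\ge1$ for all $j$. We claim that $\tilde v$ has a fit at every $(z,R)\in Q_{N_j}\times[2^{-j},A]$.

For $j=0$, the zero function is such a fit. Assume the claim for $j$, and let $z\in Q_{N_{j+1}}$. By Lemma \ref{fits}(i), there is a fit at $(z,2^{-j})$ with slope at most $3j$. When we normalize with this fit, $Q_A$ corresponds to a subset of $Q_{N_j}$. So $(*)$ gives the claim for $j+1$.

The normalizations of $\tilde v$ at $(0,2^{-j})$ now satisfy the hypotheses of Lemma \ref{fits}(ii). Along a subsequence, they converge locally uniformly to an affine function. Absorbing this function into the fits, we get affine functions $\tilde\ell_j$, with slopes $\tilde p_j=O(j)$, such that
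$$2^j(\tilde v-\tilde\ell_j)\big(2^{-j}(x+\tilde p_jt,t)\big)\to0\quad\text{locally uniformly}.$$
Undoing the fixed initial scaling proves the theorem with $r_j=2^{-j}$ along this subsequence.
\end{proof}

\section{Proof of Theorem \ref{eps}}

We first transfer Theorem \ref{local} to Hamiltonians close to $H_\infty$.

\begin{lem}\label{improve}
There is $\ez=\ez(n)\in(0,1/2)$ with the following property. Suppose that $H$ satisfies {\rm(A)} and $\|H-H_\infty\|_{C^1(\overline B_{1/\ez})}\le\ez$. Let $v$ be an absolute minimizer for $H$ in the interior of $Q_1$, with $|v|\le1$. Then there are $r\in[\ez,1/2]$ and an affine function $\ell$ with $|D\ell|\le1/\ez$ such that
$$|v-\ell|\le r/4\quad\text{on }Q_r(0,D_x\ell)\subset Q_{1/2}.$$
\end{lem}

\begin{proof}
Otherwise there are counterexamples $(H_j,v_j)$ with $\ez=1/j$. By Lemma \ref{comp}, a subsequence of $v_j$ converges locally uniformly to a solution $v$. By Theorem \ref{local}, there are $r\le1/2$ and $\ell$ with $|v-\ell|\le r/8$ on $Q_r(0,D_x\ell)\subset Q_{1/2}$. This pair works for $v_j$ when $j$ is large, a contradiction.
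\end{proof}

Fix this $\ez$ and put $\beta=\log2/\log(2/\ez)$. The rest of the proof has three steps.

\medskip
\noindent{\it Step 1. Normalization.}
After a linear change of variables, and after subtracting $e\cdot x$ from $u$ and a constant from $H$, we may assume that $e=0$ and
$$H(0)=0,\qquad DH(0)=(0,\dots,0,1),\qquad I\le D^2_{pp}H(p,s)\le(1+\ez_n)I\ \text{ a.e. near }0.$$
Here $(p,s)\in\rr^{n-1}\times\rr$. The change of variables is controlled by the data listed in the theorem.

It suffices to prove the following for all small $\lz_0>0$. If $u\in AM_H(B_1)$ and $|u|\le\lz_0/2$, then there is a vector $e_\infty$ with
\begin{equation}\label{point}
|e_\infty|\le\frac{4\sqrt{\lz_0}}\ez,\qquad|u(z)-u(0)-e_\infty\cdot z|\le C|z|^{1+\beta}\quad\text{in }B_1,
\end{equation}
where $C$ may depend on $\lz_0$. Indeed, applying \eqref{point} on balls of a fixed radius about every point gives the theorem.

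\medskip
\noindent{\it Step 2. Iteration.}
Let $\lz_j=4^{-j}\lz_0$. We construct radii $R_j$ and affine functions $\ell_j$, with gradients $e_j$, such that
\begin{equation}\label{ind}
|u-\ell_j|\le\lz_jR_j\quad\text{on }Z_j=\{|t|\le R_j,\ |x-a_jt|\le\sqrt{\lz_j}R_j\},
\end{equation}
where $b_j=H_s(e_j)$ and $a_j=D_pH(e_j)/b_j$, and such that
\begin{equation}\label{inc}
\ez\le\frac{R_{j+1}}{R_j}\le\frac12,\qquad|e_{j+1}-e_j|\le\frac{2\sqrt{\lz_j}}\ez.
\end{equation}

Start with $\ell_0=0$ and $R_0=1/2$. Suppose that the construction has reached the index $j$. Then $|e_j|\le4\sqrt{\lz_0}/\ez$, so $a_j$ and $b_j-1$ are $O(\sqrt{\lz_0})$. The function
$$v(x,t)=\frac{(u-\ell_j)\big(R_j(\sqrt{\lz_j}\,x+a_jt),R_jt\big)}{\lz_jR_j}$$
satisfies $|v|\le1$ on $Q_1$. It is an absolute minimizer for
$$H_j(p,s)=\frac{H\big(e_j+(\sqrt{\lz_j}\,p,\ \lz_js-\sqrt{\lz_j}\,a_j\cdot p)\big)-H(e_j)}{\lz_jb_j}.$$
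We have $H_j(0)=0$ and $DH_j(0)=(0,\dots,0,1)$. Almost everywhere on $B_{2/\ez}$,
$$|D^2H_j-D^2H_\infty|\le\ez_n+C\sqrt{\lz_0},$$
where $C$ depends on $\ez$ and the $C^{1,1}$ bound for $H$. We now fix $\ez_n$ small in terms of $\ez$ alone. For all small $\lz_0$, we then have
\begin{equation}\label{close}
\|H_j-H_\infty\|_{C^1(\overline B_{1/\ez})}\le\ez/8.
\end{equation}

Let $r$ and $\ell$ be given by Lemma \ref{improve}. Set $R_{j+1}=rR_j$, and let $\ell_{j+1}$ be the affine function that corresponds to $\ell$ in the original variables. Then \eqref{inc} holds. In the variables of $v$, the set $Z_{j+1}$ is
$$\{|t|\le r,\ |x-\tilde pt|\le r/2\},\qquad\tilde p=\frac{a_{j+1}-a_j}{\sqrt{\lz_j}}=\frac{D_pH_j(D\ell)}{\partial_sH_j(D\ell)}.$$
By \eqref{close} and $|D\ell|\le1/\ez$, we have $|\tilde p-D_x\ell|\le1/2$. So this set lies in $Q_r(0,D_x\ell)$. On it, $|u-\ell_{j+1}|\le\lz_jR_jr/4=\lz_{j+1}R_{j+1}$, which is \eqref{ind} for $j+1$.

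\medskip
\noindent{\it Step 3. Conclusion.}
By \eqref{inc}, the $e_j$ converge to some $e_\infty$, and $|e_j-e_\infty|\le4\sqrt{\lz_j}/\ez$. The set $Z_j$ contains the ball $\overline B_{\rho_j}$ with $\rho_j=\sqrt{\lz_j}R_j/2$. Moreover $\ez/2\le\rho_{j+1}/\rho_j\le1/4$, and so $2^{-j}\le(\rho_j/\rho_0)^\beta$.

For $\rho_{j+1}\le|z|\le\rho_j$, \eqref{ind} gives
$$|u(z)-u(0)-e_\infty\cdot z|\le4\sqrt{\lz_j}\,\rho_j+\frac{4\sqrt{\lz_j}}\ez|z|\le C|z|^{1+\beta}.$$
For $|z|\ge\rho_0$, the same bound follows from $|u|\le\lz_0/2$ after enlarging $C$. This proves \eqref{point} and Theorem \ref{eps}. \qed

\end{document}
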